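# UNITARY COHOMOLOGY OF $q$-DEFORMED COMPACT GROUPS AND THE HIGHER KAZHDAN PROPERTY

Claude

*Autonomous unpublished manuscript*

**ABSTRACT**

Let $K$ be a simply connected compact semisimple Lie group with complexification $G$, and let $0<q<1$. We study the cohomology of the tensor category ${\rm Rep}\,K_q$ with coefficients in unitary representations of its tube algebra, or equivalently of the Drinfeld double of $K_q$. The irreducible unitary representations with nonzero cohomology are classified. There is one for each standard parabolic subgroup $P\subset G$, and its cohomology starts in degree $\dim G/P$. For every unitary representation without invariant vectors, the cohomology vanishes below $r=\min_{P\ne G}\dim G/P$, and this bound is sharp. Thus ${\rm Rep}\,K_q$ has the higher Kazhdan property $(T_m)$ exactly for $m<r$. The first and second cohomology vanish for all unitary coefficients if and only if $K$ has no factor of type $A_1$ or $A_2$.

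## 1 Introduction

Kazhdan's property (T) of a group amounts to the vanishing of its first cohomology with unitary coefficients. Vanishing in higher degrees was discovered by H. Garland [Ga] for $p$-adic groups. For semisimple Lie groups it rests on the classification of the irreducible unitary representations with cohomology, obtained by T. Enright [En] in the complex case and by D. Vogan and G. Zuckerman [VZ] in general (see the book [BW]). Such vanishing statements are now called higher Kazhdan properties [DGLT], [BS]. The cohomology of arbitrary unitary representations of semisimple groups is described in [BGGS].

A unitary representation theory for subfactors and rigid $C^*$-tensor categories was built in [PV], [NY1], [GJ]. The corresponding cohomology was defined by S. Popa, D. Shlyakhtenko and S. Vaes [PSV], and its vanishing in degree one again characterizes property (T). The basic examples not coming from groups are the categories ${\rm Rep}\,K_q$. Y. Arano [A1], [A2] proved that they have property (T) for simple $K$ of rank at least two (for $G_2$ see also [Jo]).

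Beyond degree one, however, the available computations concern special coefficients, such as $L^2$-Betti numbers [PSV], [KRVV], or the rank one case [Bi], [PSV]. To our knowledge it has remained open whether Arano's theorem extends to any higher degree, and which unitary representations carry cohomology.

In this paper we answer both questions for all $K$ and all $0<q<1$. For example, ${\rm Rep}\,SU_q(N)$ has $(T_{N-2})$ but not $(T_{N-1})$, and the category of type $E_8$ has $(T_{56})$ but not $(T_{57})$. The argument has two parts. First, a quantum Casimir element minus its counit is the anticommutator of the differential with a homotopy. This confines the harmonic cochains to one central character, where they can be studied in category $\mathcal O$. Second, the operator that carries a strand around the tube has eigenvalues given by Casimir values and singular values given by the braiding. Comparing the two determines which of the remaining modules are unitary.

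Section 2 contains the definitions. In Section 3 we relate the tube algebra to category $\mathcal O$, following Bernstein–Gelfand [BG] and Joseph–Letzter [JL2], and find the degree in which the cohomology of a simple module starts. Unitarity is decided in Section 4. In Section 5 we pass to arbitrary unitary representations by means of the Laplacian and prove the main theorem.

## 2 Tube Category and its Cohomology

Let $\alpha_i$ and $\omega_i$, $i\in\Pi=\{1,\dots,n\}$, be the simple roots and fundamental weights of $G$. Let $\Lambda$ be the weight lattice and $W$ the Weyl group, with longest element $w_0$. Put
$$w\cdot\lambda=w(\lambda+\rho)-\rho,\qquad c(\lambda)=|\lambda+\rho|^2-|\rho|^2 .$$
The algebra $U_q$ is generated by $E_i,F_i,K_\mu$ $(\mu\in\Lambda)$. With $K_i=K_{\alpha_i}$, our conventions are
$$\Delta E_i=E_i\otimes K_i+1\otimes E_i,\quad \Delta F_i=F_i\otimes1+K_i^{-1}\otimes F_i,\quad E_i^*=K_iF_i,\quad K_\mu^*=K_\mu .$$

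Let $\mathcal C={\rm Rep}\,K_q$ be the category of finite dimensional unitary $U_q$-modules of type 1. Let $\mathcal O$ be the category of finitely generated modules with weights in $\Lambda$ on which the $E_i$ act locally nilpotently.

The universal $R$-matrix $\mathcal R$ is the Cartan factor $q^{H\otimes H}$ times a series in $U_q^+\otimes U_q^-$ with constant term 1. It defines braidings $\sigma_{U,N}$ and $\sigma_{N,U}$ for $U\in\mathcal C$, $N\in\mathcal O$. For $U,V\in\mathcal C$ one has $\sigma_{U,V}^*=\sigma_{V,U}$. The twist $\theta$ is a natural automorphism of the objects of $\mathcal O$, equal to $q^{c(\lambda)}$ on modules of highest weight $\lambda$. Write ${\rm Tr}_U$ for the right partial trace $y\mapsto({\rm id}\otimes{\rm Tr})(y(1\otimes K_{2\rho}))$. Then
$$\theta_{U\otimes N}=\sigma_{N,U}\,\sigma_{U,N}\,(\theta_U\otimes\theta_N),\qquad {\rm Tr}_U(\sigma_{U,U})=\theta_U .\tag{1}$$

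The *tube category* $\mathcal T$ has the same objects as $\mathcal C$, and
$$\mathcal T(V,V')=\bigoplus_{U\in{\rm Irr}\,\mathcal C}{\rm Hom}(V\otimes U,\,U\otimes V').$$
For any $U\in\mathcal C$, a morphism $x:V\otimes U\to U\otimes V'$ has a class $[x]\in\mathcal T(V,V')$. These classes obey
$$[(t\otimes1)x]=[x(1\otimes t)]\qquad\text{for }x:V\otimes U\to U'\otimes V',\quad t:U'\to U .\tag{2}$$
The composition is $[y][x]=[(1\otimes y)(x\otimes1)]$. Taking $U=\mathbb C$ embeds $\mathcal C$ in $\mathcal T$. The involution is $[x]^*=[x^\#]$, where
$$x^\#=(1\otimes1\otimes\bar\kappa^*)(1\otimes x^*\otimes1)(\kappa\otimes1\otimes1):V'\otimes\bar U\to\bar U\otimes V\tag{3}$$
and $\kappa:\mathbb C\to\bar U\otimes U$, $\bar\kappa:\mathbb C\to U\otimes\bar U$ solve the conjugate equations. Another choice of solution conjugates $x^\#$ by an automorphism of $\bar U$ and does not change its class.

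The identity of $U\otimes V\otimes U$ defines the *rotation* $\tau\in\mathcal T(U\otimes V,V\otimes U)$. By (2), (3) and the conjugate equations,
$$\tau\tau^*=[(\kappa\otimes1_{V\otimes U})(1_V\otimes\bar\kappa^*\otimes1_U)]=1_V\otimes(\bar\kappa^*\otimes1)(1\otimes\kappa)=1 .\tag{4}$$

A *module* is a contravariant linear functor $X$ from $\mathcal T$ to vector spaces. We write $f\cdot a$ for the action. A module is *unitary* if the $X(V)$ are Hilbert spaces and each $a$ acts as a bounded operator with adjoint $a^*$. The trivial module is
$$\mathbf 1(V)={\rm Hom}(V,\mathbb C),\qquad f\cdot[x]={\rm Tr}_U((1\otimes f)x).$$
The cohomology of [PSV] is
$$H^j(X)={\rm Ext}^j_{\mathcal T}(\mathbf 1,X).$$
In particular, $H^0(X)$ is the space of invariant vectors.

Let $m\ge1$. As for groups [BS], we say that $\mathcal C$ has property $(T_m)$ if $H^j(X)=0$ for $1\le j\le m$ and every unitary $X$ without invariant vectors. It has property $[T_m]$ if this holds for every unitary $X$.

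**Remark 1.** The tube algebra is the sum of the spaces $\mathcal T(V,V')$ over irreducible $V,V'$. Its nondegenerate right modules are the modules just defined. Some authors orient the loop $U$ in the opposite way; replacing $U$ by $\bar U$ matches the conventions.

**Remark 2.** Modules correspond to direct sums $Y$ of objects of $\mathcal C$ equipped with a half-braiding, through $X(V)={\rm Hom}(V,Y)$. Unitary modules correspond to unitary representations of the Drinfeld double of $K_q$. See [NY1], [NY2], [PSV].

## 3 Cohomology and Category $\mathcal O$

### 3.1 Highest weight modules

Let $M(\lambda)$, $M(\lambda)^\vee$ and $L(\lambda)$ be the Verma, dual Verma and simple modules, and put $M=M(0)$. We use the following standard facts [J], [VY]. The last one is proved in [HK] for all $q$ that are not roots of unity.

- **(O1)** Objects of $\mathcal O$ have finite length, and $\mathcal O$ is a direct sum of blocks indexed by the orbits $W\cdot\lambda$. The composition factors of $M(w\cdot0)$ other than $L(w\cdot0)$ are of the form $L(y\cdot0)$ with $\ell(y)>\ell(w)$.
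- **(O2)** ${\rm Ext}^i_{\mathcal O}(M(\lambda),M(\mu)^\vee)$ is $\mathbb C$ for $i=0$, $\lambda=\mu$, and zero otherwise.
- **(O3)** For $V\in\mathcal C$, the module $V\otimes M(\lambda)$ has a filtration with quotients $M(\lambda+\nu)$, where $\nu$ runs over the weights of $V$ with multiplicity. The module $V\otimes M$ is projective.
- **(O4)** $L(0)$ has a resolution with $k$-th term $\bigoplus_{\ell(w)=k}M(w\cdot0)$.

The next observation goes back to [BG].

**Lemma 1.** *If $V$ is irreducible with extremal weight $\lambda$, then ${\rm Hom}(V\otimes M,L(\lambda))\ne0$.*

**Proof.** By (O2) and (O3), ${\rm Hom}(V\otimes M,M(\lambda)^\vee)\neq0$. Since $V\otimes M$ is projective, it maps onto some composition factor $L(\nu)$ of $M(\lambda)^\vee$. By (O3), $\nu$ is a weight of $V$, so $|\nu|\le|\lambda|$. On the other hand, $\nu\le\lambda$ and $|\nu+\rho|=|\lambda+\rho|$, so $|\nu|^2-|\lambda|^2=2(\rho,\lambda-\nu)\ge0$. Hence $\nu=\lambda$. $\square$

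Thus the modules $V\otimes M$ form a family of projective generators of $\mathcal O$.

### 3.2 The functor from the tube category

For $N\in\mathcal O$ and $x:V\otimes U\to U\otimes V'$ put
$$\Phi_N[x]={\rm Tr}_U\big(\sigma_{U,V'\otimes N}\,(x\otimes1_N)(1_V\otimes\sigma_{N,U})\big):V\otimes N\to V'\otimes N .\tag{5}$$
Naturality of $\sigma$, the hexagon identities and ${\rm Tr}_{U\otimes U'}={\rm Tr}_U{\rm Tr}_{U'}$ show that $\Phi_N$ is a functor $\mathcal T\to\mathcal O$.

Write $\sigma_{U,V'}x=\sum b_k\otimes a_k$ with linear maps $b_k:V\to V'$ and $a_k:U\to U$. Then
$$\Phi_N[x]=\sum b_k\otimes l(a_k),\qquad l(a)={\rm Tr}_U\big(\mathcal R_{21}(1\otimes a)\mathcal R\big)\in U_q .\tag{6}$$
Equivalently, $l(a)=({\rm id}\otimes\varphi_a)((\mathcal R\mathcal R_{21})^{-1})$, where $\varphi_a(u)={\rm Tr}(aS(u)K_{2\rho})$. So $l$ is the usual map from matrix coefficients to $U_q$ given by the monodromy.

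Let $F\subset U_q$ be the locally finite part for the adjoint action ${\rm ad}(u)b=u_{(1)}bS(u_{(2)})$, and let $Z\subset F$ be the centre of $U_q$. We need three structural results, mainly due to Joseph and Letzter [JL1], [JL2], [J]. Proofs for numerical $q$ are given in [VY].

- **(F1)** The map $l:\bigoplus_{U\in{\rm Irr}\,\mathcal C}{\rm End}_{\mathbb C}U\to F$ is bijective, and the image of ${\rm End}_{\mathbb C}U$ is an ad-submodule isomorphic to $U\otimes\bar U$. The algebra $F$ is noetherian.
- **(F2)** $Z$ is a polynomial ring in $n$ variables. There is an ad-submodule $\mathbb H\subset F$ such that multiplication $\mathbb H\otimes Z\to F$ is bijective, and $\dim{\rm Hom}(V,\mathbb H)$ equals the dimension of the zero weight space of $V$.
- **(F3)** The annihilator in $F$ of a Verma module is generated by its intersection with $Z$.

An element of ${\rm Hom}_{\mathbb C}(V,V')\otimes F$ gives intertwiners $V\otimes N\to V'\otimes N$ for all $N$ exactly when it is an intertwiner $V\to V'\otimes F$. So (6) maps $\mathcal T(V,V')$ to ${\rm Hom}(V,V'\otimes F)$. By (F1) this map is injective, and comparing dimensions for each $U$ gives
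$$\mathcal T(V,V')\cong{\rm Hom}(V,V'\otimes F).\tag{7}$$
Finite dimensional modules separate the points of $U_q$, so composition in $\mathcal T$ corresponds to multiplication in $F$. In particular, $Z$ acts centrally on $\mathcal T$.

Let $\mathfrak m\subset Z$ be the kernel of the counit. It is also the annihilator of $M$ in $Z$. Put $\Phi=\Phi_M$.

**Lemma 2.** *(i) The module $\mathbf 1$ has a projective resolution by modules $P_j=\mathcal T(-,V_j)$ with $V_j\in\mathcal C$.*

*(ii) Each $\mathcal T(V,V')$ is free over $Z$, and $\Phi$ induces an isomorphism*
$$\mathcal T(V,V')/\mathfrak m\mathcal T(V,V')\cong{\rm Hom}(V\otimes M,V'\otimes M).$$

**Proof.** (i) By (7), submodules of $\mathcal T(-,V')$ correspond to $U_q$-stable right $F$-submodules of $V'\otimes F$. By (F1), such a submodule is generated over $F$ by a finite dimensional $U_q$-submodule $V$. Hence every submodule of a representable module is a quotient of a representable one. Start with the surjection $\mathcal T(-,\mathbb C)\to\mathbf 1$ and iterate.

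(ii) By (7) and (F2), $\mathcal T(V,V')={\rm Hom}(V,V'\otimes\mathbb H)\otimes Z$. By (F3), $\Phi$ is injective on the first factor, whose dimension is that of the zero weight space of $\bar V\otimes V'$. The target is ${\rm Hom}(M,\bar V\otimes V'\otimes M)$. It has the same dimension by (O3), because $M$ is the projective cover of $L(0)$, and $L(0)$ occurs in no other Verma module. $\square$

For $N\in\mathcal O$ define a module $X_N$ by
$$X_N(V)={\rm Hom}(V\otimes M,N),\qquad f\cdot a=f\circ\Phi(a).$$
Lemmas 1 and 2 show that $N\mapsto X_N$ is exact and fully faithful. They also show that the simple modules annihilated by $\mathfrak m$ are exactly the $X_{L(\lambda)}$, $\lambda\in\Lambda$. The surjection $M\to\mathbb C$ identifies $X_{L(0)}$ with $\mathbf 1$.

### 3.3 The homotopy and the first nonzero degree

Fix a resolution as in Lemma 2, with differentials $\partial_j\in\mathcal T(V_{j+1},V_j)$. Then $H^*(X)$ is the cohomology of the complex $X(V_\bullet)$ with $df=f\cdot\partial$. Each $z\in\mathfrak m$ annihilates $\mathbf 1$, so there are elements $h_z\in\mathcal T(V_j,V_{j+1})$ with
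$$\partial h_z+h_z\partial=z .\tag{8}$$
This is the analogue of Cartan's formula that underlies Wigner's lemma [BW].

Put $Q_j=V_j\otimes M$, with differential $\Phi(\partial)$, and $\mathfrak n=\mathfrak m/\mathfrak m^2$. By Lemma 2, $X_{Q_j}=P_j/\mathfrak mP_j$, and the homology of this complex is ${\rm Tor}^Z_j(\mathbf 1,\mathbb C)=\mathbf 1\otimes\bigwedge^j\mathfrak n$. Therefore
$$H_j(Q)\cong L(0)\otimes\textstyle\bigwedge^j\mathfrak n .$$
The $Q_j$ are projective and $X_N(V_\bullet)={\rm Hom}(Q_\bullet,N)$. We obtain a spectral sequence
$$E_2^{ij}={\rm Ext}^i_{\mathcal O}(L(0),N)\otimes\textstyle\bigwedge^j\mathfrak n^*\ \Longrightarrow\ H^{i+j}(X_N).\tag{9}$$

By (8), $\Phi(h_z)$ is a chain map of degree one on $Q$. Up to sign, it acts on homology as exterior multiplication by $z$. Indeed, let $\mathcal K$ be the Koszul resolution of $\mathbb C$ over $Z$, and let $e_z\in\mathcal K_1$ have boundary $z$. On $P\otimes_Z\mathcal K$, both $h_z\otimes1$ and $1\otimes e_z\wedge$ are null-homotopies of $z$, so their difference is a chain map. The quasi-isomorphisms onto $P/\mathfrak mP$ and $\mathbf 1\otimes\bigwedge\mathfrak n$ carry it to $h_z$ and to $-z\wedge$ respectively. Consequently, the contractions $\iota_z$ commute up to sign with the differential $d_2$ of (9).

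**Lemma 3.** *If $\lambda\notin W\cdot0$, then $H^*(X_{L(\lambda)})=0$. If $\lambda=w\cdot0$, then $H^j(X_{L(\lambda)})$ is zero for $j<\ell(w)$ and one dimensional for $j=\ell(w)$.*

**Proof.** By (9), it suffices to prove the same statements for ${\rm Ext}^j_{\mathcal O}(L(0),L(\lambda))$. The first follows from the block decomposition. By (O2) and (O4),
$${\rm Ext}^j_{\mathcal O}(L(0),M(w\cdot0)^\vee)=\begin{cases}\mathbb C,&j=\ell(w),\\0,&j\ne\ell(w).\end{cases}\tag{10}$$
Use descending induction on $\ell(w)$. By (O1) and the induction hypothesis, ${\rm Ext}^j_{\mathcal O}(L(0),M(w\cdot0)^\vee/L(w\cdot0))=0$ for $j\le\ell(w)$. In these degrees, therefore, $L(w\cdot0)$ has the same Ext groups as $M(w\cdot0)^\vee$. $\square$

### 3.4 Trivial coefficients

**Lemma 4.** *$H^1(\mathbf 1)=H^2(\mathbf 1)=0$ and $H^3(\mathbf 1)\ne0$.*

**Proof.** By Remark 2 of Section 2, a self-extension of $\mathbf 1$ is the trivial object $\mathbb C^2$ with a half-braiding. This assigns to each irreducible $U$ a unipotent $2\times2$ matrix $e_U$, multiplicatively in tensor products. Some power $U^{\otimes k}$ contains $\mathbb C$, so $e_U^k=1$ and hence $e_U=1$. Thus $H^1(\mathbf 1)=0$.

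Apply (10) to the dual of the resolution (O4). Its $k$-th term contributes only in total degree $2k$. So ${\rm Ext}^*_{\mathcal O}(L(0),L(0))$ vanishes in odd degrees and has dimension $b_k=\#\{w:\ell(w)=k\}$ in degree $2k$. Here $b_1=n$. The number $b_2$ equals $\binom n2$ plus the number of pairs of adjacent vertices of the Dynkin diagram, so $b_2\le\binom n2+n-1$.

Consider (9) for $N=L(0)$. Since $H^1(\mathbf 1)=0$, the map $d_2:E_2^{01}\to E_2^{20}$ is injective. Both spaces have dimension $n$, so it is bijective. If $\eta\in E_2^{02}$ and $d_2\eta=0$, then $d_2\iota_z\eta=0$ for all $z$. Hence $\iota_z\eta=0$ for all $z$, and $\eta=0$. As $E_2^{11}=0$, we get $H^2(\mathbf 1)=0$.

Finally, $E_\infty^{21}=E_3^{21}$ is the middle cohomology of $E_2^{02}\to E_2^{21}\to E_2^{40}$. Its dimension is at least $n^2-\binom n2-b_2\ge1$. $\square$

## 4 Unitary Modules with Cohomology

For $J\subset\Pi$, let $W_J$ be the corresponding parabolic subgroup of $W$, with longest element $w_J$. Let $\rho_J$ be the half-sum of the positive roots spanned by the $\alpha_j$, $j\in J$. Put
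$$\lambda_J=w_Jw_0\cdot0=2\rho_J-2\rho,\qquad X_J=X_{L(\lambda_J)},\qquad r_J=\ell(w_Jw_0).$$
The number $r_J$ is the complex dimension of the flag variety of $G$ whose Levi subgroup has simple roots $J$. Note that $X_\Pi=\mathbf 1$.

**Proposition.** *The module $X_{L(w\cdot0)}$ admits a unitary structure if and only if $w=w_Jw_0$ for some $J\subset\Pi$.*

**Proof of necessity.** Put $N=L(w\cdot0)$ and suppose that $X_N$ is unitary. Fix $i$ with $w\alpha_i<0$. We shall prove that
$$w\omega_i=w_0\omega_i .\tag{11}$$
Write $\omega=\omega_i$, let $U$ be irreducible with highest weight $\omega$, and put $\lambda=w(\rho-\omega)-\rho$. Let $V$ be irreducible with extremal weight $\lambda$, and let $\gamma$ be its highest weight.

*Step 1. $L(\lambda)$ is a composition factor of $\bar U\otimes N$.* This is the usual translation to a wall. Let $T$ denote tensoring with $\bar U$ followed by projection to the block of $-\omega$.

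Suppose that $\eta$ is a weight of $U$ and $\rho-\eta\in W(\rho-\omega)$. Since $\rho$ is regular, $\rho-\omega$ is the unique point of this orbit closest to $\rho$. Together with $|\eta|\le|\omega|$, this gives $\eta=\omega$. By (O3), therefore,
$$TM(y\cdot0)=M(y(\rho-\omega)-\rho)\qquad(y\in W).$$
In the Grothendieck group write $[N]=\sum a_y[M(y\cdot0)]$. Then $a_w=1$. Also $a_{ws_i}=0$, because $ws_i\cdot0=w\cdot0-w\alpha_i>w\cdot0$. The stabilizer of $\rho-\omega$ is $\{1,s_i\}$, so $[M(\lambda)]$ has coefficient 1 in $[TN]$. Thus $TN$ is a nonzero quotient of $TM(w\cdot0)=M(\lambda)$.

*Step 2. An eigenvalue.* Consider
$$A=\sigma_{V,U}\,\tau\in\mathcal T(U\otimes V,U\otimes V).$$
By (5), naturality of $\sigma$ and the second formula in (1),
$$\Phi(\tau)=\theta_U\,(1_V\otimes\sigma_{M,U})\,\sigma_{U,V\otimes M},$$
where $\theta_U$ is a scalar. The first formula in (1) now gives
$$\Phi(A)=\theta_U\,\sigma_{V\otimes M,U}\,\sigma_{U,V\otimes M}=\theta_{U\otimes V\otimes M}\,(1_U\otimes\theta_{V\otimes M}^{-1}).$$
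We have $\theta_N=1$. So, under the identification
$$X_N(U\otimes V)\cong{\rm Hom}(V\otimes M,\bar U\otimes N),$$
the element $A$ acts by composition with $\theta_{\bar U\otimes N}^{-1}$. The functor ${\rm Hom}(V\otimes M,-)$ is exact. By Step 1 and Lemma 1, $A$ therefore has the eigenvalue
$$q^{-c(\lambda)}=q^{(\omega,\,2\rho-\omega)} .\tag{12}$$

*Step 3. The singular values.* By (4), $AA^*=\sigma_{V,U}\sigma_{U,V}$. On the component of $U\otimes V$ with highest weight $\mu$, this operator equals $q^{c(\mu)-c(\omega)-c(\gamma)}$. Since $\mu\le\omega+\gamma$ is dominant, the exponent is at most $2(\omega,\gamma)$. As $q<1$, we get
$$\|f\cdot A\|\ge q^{(\omega,\gamma)}\|f\|\qquad\text{for all }f\in X_N(U\otimes V).$$
Comparison with (12) yields
$$(\omega,\gamma)\ge(\omega,2\rho-\omega).\tag{13}$$

*Step 4. The inequality is an equality.* Write $\gamma=u\lambda$ with $u\in W$, and put $\xi=u^{-1}\omega$, $\eta=w^{-1}\xi$. Then
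$$(\omega,\gamma)=(\eta,\rho-\omega)-(\xi,\rho).$$
The first term is at most $(\omega,\rho-\omega)$, with equality only if $\omega-\eta$ is a multiple of $\alpha_i$. The second term $-(\xi,\rho)$ is at most $(\omega,\rho)$, with equality only if $\xi=w_0\omega$. By (13), both equalities hold.

Since $|\eta|=|\omega|$, we have $\eta=\omega$ or $\eta=\omega-\alpha_i$. In the second case $(\eta,\alpha_i)<0$. But $(\eta,\alpha_i)=(w_0\omega,w\alpha_i)\ge0$, since $w_0\omega$ is antidominant and $w\alpha_i<0$. Hence $\eta=\omega$, which is (11).

Now put $I=\{i:w\alpha_i>0\}$. By (11), $w_0w$ fixes $\omega_i$ for all $i\notin I$, so it lies in $W_I$. It makes every $\alpha_i$ with $i\in I$ negative, so it equals $w_I$. Thus $w=w_0w_I=w_Jw_0$, where $J$ is the image of $I$ under $-w_0$.

**Proof of sufficiency.** We embed $X_J$ in a module induced from a character of a Levi subgroup. Put $\lambda=\lambda_J$ and $N=L(\lambda)$. Let $U_J\subset U_q$ be generated by all $K_\mu$ and by $E_j,F_j$ with $j\in J$. Its finite dimensional unitary modules of type 1 form a rigid $C^*$-tensor category, with categorical trace $a\mapsto{\rm Tr}(K_{2\rho_J}a)$.

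The weight $\lambda$ is orthogonal to $\alpha_j$ for $j\in J$. It therefore defines a character $\mathbb C_\lambda$ of $U_J$, and the flip $U\otimes\mathbb C_\lambda\to\mathbb C_\lambda\otimes U$ is $U_J$-linear. The projection $\pi:N\to\mathbb C_\lambda$ onto the highest weight space is also $U_J$-linear.

Let $m_0\in M$ be the highest vector. For $f\in X_J(V)$ put
$$\bar f(v)=\pi f(v\otimes m_0).$$
This functional is $U_J$-linear. Indeed, the restriction of $\pi f$ to $V\otimes U_Jm_0$ corresponds to a map from the Verma module $U_Jm_0$ to a finite dimensional module, and such a map factors through the trivial quotient.

The map $f\mapsto\bar f$ is injective. We have $V\otimes M=V\otimes m_0+\sum_iF_i(V\otimes M)$ and $\pi F_i=0$. So $\bar f=0$ implies $\pi f=0$. Then $f$ is not surjective, and it is zero because $N$ is simple.

The triangular form of $\mathcal R$ gives
$$\sigma_{M,U}(m_0\otimes u)=u\otimes m_0,\qquad(\pi\otimes1)\,\sigma_{U,N}(u\otimes v)=\pi(v)\,K_\lambda u .$$
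Substitute these in (5), using naturality of $\sigma$ and $K_\lambda K_{2\rho}=K_{2\rho_J}$. For $x:V\otimes U\to U\otimes V'$ and $f\in X_J(V')$ we obtain
$$\overline{f\cdot[x]}\,(v)={\rm Tr}\big(K_{2\rho_J}\,(1\otimes\bar f)\,x(v\otimes-)\big).\tag{14}$$

Define a positive definite inner product on each $X_J(V)$ by $\langle f,g\rangle=\bar f\,\bar g^{\,*}\in\mathbb C$. For $f\in X_J(V')$ and $g\in X_J(V)$, formula (14) gives
$$\langle f\cdot[x],g\rangle={\rm Tr}(K_{2\rho_J}a),\qquad a=(1\otimes\bar f)\,x\,(\bar g^{\,*}\otimes1)\in{\rm End}_{U_J}(U).$$
The right side of (14) is unchanged when $x$ is conjugated by a $U_J$-automorphism of $U$. We may therefore evaluate the action of $[x]^*$ using, in (3), solutions $\kappa,\bar\kappa$ that are standard for $U_J$. Then $\langle g\cdot[x]^*,f\rangle$ is the categorical trace of the transpose of $a^*$. This is the complex conjugate of the trace of $a$. Hence $[x]^*$ acts as the adjoint of $[x]$. The spaces $X_J(V)$ are finite dimensional, so $X_J$ is unitary. $\square$

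**Remark.** For the complex group $G$, the corresponding list of unitary modules is due to Enright [En]. Combining it with Arano's comparison of unitary duals [A2] gives another route to the Proposition. The proof above uses neither result. Inequality (13) takes the place of the classical Dirac inequality.

## 5 Laplacian and Higher Kazhdan Property

### 5.1 Harmonic cochains

For a unitary module $X$, the complex $X(V_\bullet)$ consists of Hilbert spaces and bounded operators. Its Laplacian $d^*d+dd^*$ is the action of
$$\Delta_j=\partial_j\partial_j^*+\partial_{j-1}^*\partial_{j-1}\in\mathcal T(V_j,V_j),\qquad\partial_{-1}=0 .$$
For groups, such elements were used in [BN] to detect vanishing of cohomology. The Hodge decomposition
$$X(V_j)=\ker\Delta_j\oplus\overline{{\rm im}\,d}\oplus\overline{{\rm im}\,d^*}$$
identifies $\ker\Delta_j$ with the reduced cohomology $\bar H^j(X)=\ker d/\overline{{\rm im}\,d}$. If $\Delta_j$ is invertible, then $H^j(X)=0$.

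**Lemma 5.** *For every unitary module $X$,*
$$\bar H^j(X)\cong\bigoplus_{J\subset\Pi}{\rm Hom}(X_J,X)\otimes H^j(X_J).\tag{15}$$

**Proof.** Let $f$ be harmonic and $z\in\mathfrak m$. Since $z$ is central, $f\cdot z$ is harmonic. By (8) it is also exact, so it is zero. Thus all harmonic cochains lie in the closed submodule $X^{\mathfrak m}$ of vectors annihilated by $\mathfrak m$.

By Lemma 2, each $\mathcal T(V,V')$ acts on $X^{\mathfrak m}$ through a finite dimensional quotient. In particular, the image of $\mathcal T(V,V)$ is a finite dimensional $C^*$-algebra. A nonzero vector in the range of a minimal projection of this algebra generates a simple submodule with finite dimensional components. Hence $X^{\mathfrak m}$ is a Hilbert direct sum of simple modules, each of the form $X_{L(\lambda)}$. By Lemma 3 and the Proposition, only the summands $X_J$ have cohomology. $\square$

We say that $X$ *weakly contains* $X'$ if every $a\in\mathcal T$ has norm on $X'$ at most its norm on $X$.

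**Lemma 6.** *If $\Delta_j$ is not invertible on $X(V_j)$, then $X$ weakly contains some $X_J$ with $H^j(X_J)\neq0$.*

**Proof.** Let $B$ be the $C^*$-algebra obtained from $\mathcal T(V_j,V_j)$ by separation and completion in the norm given by $X$. The element $\Delta_j$ is positive and not invertible in $B$, so there is a pure state $\varphi$ with $\varphi(\Delta_j)=0$.

Let $X'(V)$ be the separated completion of $\mathcal T(V,V_j)$ for the form $\varphi(ab^*)$. This defines a unitary module weakly contained in $X$. It is irreducible, because it is generated by $X'(V_j)$, which is irreducible over $B$. The class of $1_{V_j}$ is a nonzero harmonic cochain. By Lemma 5, $X'$ is one of the $X_J$, and $H^j(X_J)\ne0$. $\square$

### 5.2 The vanishing theorem

Put $r=\min_{J\ne\Pi}r_J$. For simple $K$ this number is given by the table below. In general it is the minimum over the simple factors.

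| $A_n$ | $B_n,\ C_n$ $(n\ge2)$ | $D_n$ $(n\ge4)$ | $G_2$ | $F_4$ | $E_6$ | $E_7$ | $E_8$ |
|---|---|---|---|---|---|---|---|
| $n$ | $2n-1$ | $2n-2$ | 5 | 15 | 16 | 27 | 57 |

**Theorem.** *Let $K$ be a simply connected compact semisimple Lie group of rank $n$, and let $0<q<1$.*

1. *An irreducible unitary module has nonzero cohomology if and only if it is one of the $2^n$ pairwise inequivalent modules $X_J$, $J\subset\Pi$. The space $H^j(X_J)$ is zero for $j<r_J$ and one dimensional for $j=r_J$.*
2. *The reduced cohomology of any unitary module $X$ is given by (15). Moreover, $H^j(X)=0$ unless $X$ weakly contains some $X_J$ with $r_J\le j$.*
3. *${\rm Rep}\,K_q$ has property $(T_m)$ if and only if $m<r$.*
4. *${\rm Rep}\,K_q$ has property $[T_m]$ if and only if $m<\min(r,3)$. In particular, it has $[T_2]$ if and only if $K$ has no factor of type $A_1$ or $A_2$.*

**Proof.** (1) On an irreducible unitary module, $Z$ acts by scalars, by Schur's lemma. If the cohomology is nonzero, (8) shows that $\mathfrak m$ acts by zero. As in the proof of Lemma 5, the module is then some $X_{L(\lambda)}$. Now apply Lemma 3 and the Proposition. The modules $X_J$ are inequivalent because the weights $\lambda_J$ are distinct.

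(2) This follows from Lemmas 3, 5 and 6.

(3) Choose $J\ne\Pi$ with $r_J=r$. The module $X_J$ has no invariant vectors and $H^r(X_J)\ne0$. So $(T_m)$ fails for $m\ge r$.

Conversely, suppose $r\ge2$, and let $X$ be unitary without invariant vectors. By (1) and Lemma 4, $H^1(X_J)=0$ for all $J$, including $J=\Pi$. By Lemma 6, $\Delta_1$ is invertible on $X(V_1)$.

The nonzero spectrum of $\Delta_0=d^*d$ on $X(V_0)$ coincides with that of $dd^*$ on $X(V_1)$. The latter is contained in the spectrum of $\Delta_1$, since the two summands of $\Delta_1$ have product zero. Also $\ker\Delta_0=H^0(X)=0$. Hence $\Delta_0$ is invertible on $X(V_0)$. It is not invertible on $\mathbf 1(V_0)$, so $X$ does not weakly contain $\mathbf 1=X_\Pi$. Every other $X_J$ has $r_J\ge r$. By (2), $H^j(X)=0$ for all $j<r$.

(4) Every unitary module is the orthogonal sum of a multiple of $\mathbf 1$ and a module without invariant vectors. So $[T_m]$ holds exactly when $(T_m)$ holds and $H^j(\mathbf 1)=0$ for $1\le j\le m$. Apply (3), Lemma 4 and the table. $\square$

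**Remark 1.** The case $m=1$ recovers Arano's theorem [A2]. The bound $r$ does not depend on $q$, and for simple $K$ not of type $A$ it exceeds the rank.

**Remark 2.** We have located the first nonzero cohomology group of each $X_J$, which is what the Kazhdan properties require. The dimensions of the higher groups $H^j(X_J)$ are not computed here.
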